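\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Negatively Curved Visual Decompositions\\ of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\addvspace{12pt}\noindent{\bf #1:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\par\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\maketitle

\begin{abstract}
Mihalik and Tschantz showed that an action of a Coxeter group on a tree gives rise to a decomposition of the group as a graph of special subgroups. We extend this to actions of finitely generated Coxeter groups on arbitrary Gromov hyperbolic spaces. Each such action gives rise to a complex of special subgroups over a compact hyperbolic polytope, with CAT$(-1)$ development. We determine exactly when the action is dominated by a visual action on a CAT$(-1)$ space, and exactly when a cocompact one with the same bounded special subgroups exists. It follows that finitely many visual CAT$(-1)$ actions dominate all acylindrical actions on hyperbolic spaces and all actions on proper hyperbolic spaces. For actions on CAT$(\kappa)$ complexes we obtain a decomposition with the same dimension and curvature bound, which for trees is that of Mihalik and Tschantz. As an application we find all families of special subgroups whose coned-off Cayley graph is hyperbolic.
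\end{abstract}

\section{Introduction}\label{intro}

Let $(W,S)$ be a Coxeter system, and let $m(s,t)$ denote the order of $st$ for $s,t\in S$. The subgroups $\gen T$ with $T\subseteq S$ are called {\it special}. We write $T^\perp$ for the set of $s\in S$ such that $m(s,t)=2$ for all $t\in T$, and say that $T$ and $T'$ {\it commute} if $T'\subseteq T^\perp$. A nonempty set is {\it irreducible} if it is not the union of two nonempty commuting sets. All actions below are by isometries. A {\it hyperbolic space} is a geodesic space that is hyperbolic in the sense of Gromov, and it need not be proper. Real hyperbolic space is written $\Hy^N$.

The visual decomposition theorem of Mihalik and Tschantz \cite[Theorem 1]{MT} starts from an action of $W$ on a tree, without inversions. It produces a decomposition of $W$ as a graph of special subgroups, in which vertex groups fix vertices of the tree and edge groups fix edges. Every special subgroup that fixes a vertex lies in a vertex group. We ask what remains of this when the tree is replaced by any hyperbolic space. Graphs no longer suffice, since a cocompact hyperbolic triangle group does not split. We use the following replacement.

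A {\it chamber} is a complete CAT$(0)$ space $Y$ with a nonempty closed convex subset $Y_s$, called a {\it mirror}, for each $s\in S$. Put $S(y)=\{s:y\in Y_s\}$. The {\it development} of $Y$ is
$$U(W,Y)=(W\times Y)/\sim,\qquad (w,y)\sim(w',y)\ \hbox{ iff }\ w^{-1}w'\in\gen{S(y)},$$
with its path metric. We call the action of $W$ on a development {\it visual}. If $Y$ is a polyhedral complex and the mirrors are subcomplexes, the groups $\gen{S(y)}$ are the local groups of a complex of groups $\Psi$ over $Y$. We call $\Psi$ a {\it visual decomposition} of $W$ if the inclusions identify the direct limit of the local groups with $W$. It is {\it negatively curved} if the development is CAT$(-1)$.

The condition on edge groups in \cite{MT} comes from an equivariant simplicial map of the visual tree to the given tree. The coarse form of such a map is domination \cite{ABO}. An action on $U$ {\it dominates} an action on $X$ if there are $p\in U$, $o\in X$ and $L>0$ such that
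$$d(o,wo)\le L\,d(p,wp)+L\qquad(w\in W).$$

To say when domination is possible we need some combinatorial terms. A family $\E$ of subsets of $S$ is {\it admissible} if it contains every $T$ with $\gen T$ finite, and is closed under taking subsets and under taking the union of two commuting members. For any action of $W$, the sets $T$ for which $\gen T$ has bounded orbits form an admissible family, the {\it bounded family} of the action. Relative to an admissible family $\E$:
\begin{itemize}
\item a {\it block} is an irreducible subset of $S$ that is not in $\E$;
\item a {\it flat set} is a block of affine type with at least three elements, or the union of two commuting blocks;
\item the {\it thick sets} form the smallest collection that contains the flat sets, contains $C\cup C'$ whenever it contains $C$ and $C'$ and $C\cap C'\notin\E$, and contains $C\cup T^\perp$ whenever it contains $C$ and $T\subseteq C$ is a block.
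\end{itemize}

\begin{theorem}[Main Theorem]\label{main}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $W$ act on a hyperbolic space $X$. Define flat and thick sets relative to the bounded family $\E$ of this action.
\begin{enumerate}
\item $W$ has a negatively curved visual decomposition $\Psi$ over a compact convex polytope in some $\Hy^N$, such that each local group has bounded orbits in $X$ or fixes a point of $\partial X$. Each special subgroup with either property lies in a vertex group of $\Psi$.
\item The following are equivalent.
\begin{enumerate}
\item The action is dominated by a visual action on a CAT$(-1)$ space that has the same bounded family $\E$, and whose chamber is some $\Hy^N$ with convex polyhedral mirrors.
\item The action is dominated by some action on a CAT$(-1)$ space.
\item No thick set generates a subgroup containing a loxodromic isometry of $X$.
\end{enumerate}
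\item There is a visual action on a CAT$(-1)$ space with compact chamber and bounded family $\E$ if and only if there is no flat set. Any such action dominates the action on $X$, and the chamber can be taken to be a convex hyperbolic polytope with faces as mirrors.
\end{enumerate}
\end{theorem}

Condition (c) can fail (example \ref{quasiline}), but it holds for the usual kinds of action.

\begin{corollary}\label{finite}
For $S$ finite there are finitely many visual actions of $W$ on CAT$(-1)$ spaces with the following property. If $W$ acts on a hyperbolic space $X$, and $X$ is proper, or $X$ is CAT$(0)$, or the action is acylindrical, then one of these visual actions dominates the action on $X$ and has the same bounded family. In the acylindrical case its chamber can be taken to be a compact polytope.
\end{corollary}

In theorem \ref{main} the dimension $N$ is bounded in terms of $|S|$ only, and in part 2 we do not obtain a chamber of finite volume. When $X$ has an exact curvature bound, $X$ itself can serve as the chamber, and no dimension is lost.

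\begin{theorem}\label{exact}
Let $(W,S)$ be any Coxeter system, and let $W$ act on a complete CAT$(\kappa)$ space $X$, where $\kappa\le0$. Take the fixed set of $s$ as the mirror $X_s$. Then $U(W,X)$ is CAT$(\kappa)$, the equivariant map $[w,x]\mapsto wx$ is isometric on each copy of $X$, and the same special subgroups have fixed points in $U(W,X)$ as in $X$.

If $X$ is a polyhedral complex, the action is cellular and cell stabilizers fix their cells pointwise, this gives a visual decomposition over $X$. The group of each cell fixes that cell, and each special subgroup with a fixed point lies in a vertex group.
\end{theorem}

When $X$ is a Bass--Serre tree, theorem \ref{exact} is \cite[Theorem 1]{MT}. In section \ref{final} we apply our constructions to decide, for every family of special subgroups, whether the Cayley graph with those subgroups coned off is hyperbolic.

The space $U(W,Y)$ is the basic construction of Vinberg and Davis \cite{Davis}. Moussong \cite{Moussong}, extending Gromov's work on the right-angled case \cite{Gromov}, proved that $W$ acts geometrically on a CAT$(-1)$ complex when there is no flat set relative to the family of finite special subgroups. Part 3 of theorem \ref{main} extends this to other families, by a different construction. For the family of finite special subgroups, our thick sets are modelled on Caprace's criterion for relative hyperbolicity \cite{Caprace} and its inductive form in the appendix to \cite{BHS}. Barnhill \cite{Barnhill} studied nonpositively curved simplices of special subgroups as a higher dimensional form of visual splittings, and proved the required curvature bound for triangles. Hyperbolic models for Coxeter groups are also the subject of recent work of Cashen, Chu and Tao \cite{CCT1,CCT2}.

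The idea of the proof of theorem \ref{main} is to assign a Euclidean simplex to each block. The Gram matrix of the product of these simplices has one null vector for each block. We perturb it to a Lorentzian matrix while keeping the angles between mirrors large. Flat sets are what prevent the null vectors from becoming timelike, and the maximal thick sets become cusps.

\section{Complexes of Groups}\label{complexes}

We refer to \cite{BH} for CAT$(\kappa)$ spaces and complexes of groups, and to \cite{AB,Bourbaki} for Coxeter groups. Let $Y$ be a chamber and $U=U(W,Y)$. The class of $(w,y)$ is written $[w,y]$, and $\rho:U\to Y$ is the map $[w,y]\mapsto y$. The sets $wY=\{[w,y]:y\in Y\}$ are the {\it sheets}. A {\it chain} is a sequence $p_0,\ldots,p_n$ in which consecutive points lie in a common sheet. Its length is $\sum d(\rho p_{i-1},\rho p_i)$, and distance in $U$ is the infimum of the lengths of chains. Thus $\rho$ is $1$-Lipschitz and each sheet is isometric to $Y$.

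The {\it nerve} of $Y$ is the family of $R\subseteq S$ for which the mirrors $Y_s$, $s\in R$, have a common point. In the polyhedral case, $\Psi$ is a visual decomposition as soon as the nerve contains each pair $\{s,t\}$ with $m(s,t)<\infty$. Indeed, the copies of $s$ in the local groups are all identified because $Y_s$ is connected, and each Coxeter relation holds in some local group. This is the argument used for trees in \cite{MT}.

Let $h_s$ be the distance to $Y_s$ and let $\pi_s$ be the nearest point projection onto $Y_s$. With $\pi/\infty=0$, the {\it angle condition} on $Y$ is
$$\angle_y(\pi_sy,\pi_ty)\le\pi-\pi/m(s,t)\qquad(s\ne t,\ y\notin Y_s\cup Y_t).$$
It is vacuous for pairs with $m(s,t)=\infty$. We check curvature bounds with the following tool, which is proved in section \ref{tech}.

\begin{proposition}\label{glue}
If a chamber $Y$ is CAT$(\kappa)$, $\kappa\le 0$, and satisfies the angle condition, then $U(W,Y)$ is a CAT$(\kappa)$ metric space.
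\end{proposition}

For an admissible family $\E$, let $|w|_\E$ be the word length of $w$ in the generating set $\bigcup_{R\in\E}\gen R$. Part 4 of the next lemma is a form of the Milnor--\v Svarc lemma of Charney and Crisp \cite{CC}.

\begin{lemma}\label{basic}
Suppose $U=U(W,Y)$ is CAT$(0)$.
\begin{enumerate}
\item If $d([u,x],[v,y])<r$, then $u^{-1}v\in\gen{\{s:h_s(x)<r\}}$.
\item $\gen R$ fixes a point of $U$ if and only if $R$ is in the nerve.
\item If $S$ is finite, then $U$ is complete, and its bounded family is the nerve.
\item If $S$ is finite and $Y$ is compact with nerve $\E$, then each orbit map is a quasi-isometry from $(W,|\cdot|_\E)$ to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a chain of length less than $r$, each change of sheet multiplies the index of the sheet on the right by an element of some $\gen{S(z)}$ with $d(x,z)<r$.

(2) A common point of the mirrors is fixed. Conversely, let $\gen R$ fix $q$, let $z$ be the point of the sheet $1Y$ nearest to $q$, and let $s\in R$. Since $s\notin\gen{S-\{s\}}$, the image under $\rho$ of any chain from $z$ to $sz$ meets $Y_s$. So $d(z,sz)=2h_s(z)$, and the midpoint of $[z,sz]$ is the point $\pi_sz$ of $1Y$. Unless $z\in Y_s$, this midpoint is strictly nearer to $q$ than $z$ is.

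(3) Let $[w_i,x_i]$ be a Cauchy sequence, and let $x=\lim x_i$. By (1), $w_i^{-1}w_j\in\gen{S(x)}$ for large $i,j$. So $[w_i,x]$ is eventually constant, and it is the limit. In a complete CAT$(0)$ space a group with bounded orbits has a fixed point, so (2) identifies the bounded family.

(4) By compactness there is $\theta>0$ with $\{s:h_s(x)<\theta\}\in\E$ for all $x\in Y$. Let $p\in1Y$. Subdividing a geodesic and using (1) gives $|w|_\E\le d(p,wp)/\theta+1$. Also $d(p,wp)\le2\,{\rm diam}(Y)|w|_\E$, and every point is within ${\rm diam}(Y)$ of $Wp$.
\end{proof}

\section{Chambers with a Given Nerve}\label{chambers}

In this section $S$ is finite and $\E$ is admissible. A set belongs to $\E$ exactly when its irreducible components do, that is, exactly when it contains no block.

Put $c_{ss}=0$. For $s\ne t$ put $c_{st}=\cos(\pi/m(s,t))$ if $m(s,t)<\infty$, and $c_{st}=2$ otherwise. For a block $T$, let $\mu_T$ be the Perron--Frobenius eigenvalue of $(c_{st})_{s,t\in T}$, and let $(p^T_s)_{s\in T}$ be a positive eigenvector. Then
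$$\mu_T\ge1,\quad\hbox{with equality only if $T$ is flat.}$$
For if $T$ contains a pair with $m(s,t)=\infty$, then $\mu_T\ge2$. Otherwise $|T|\ge3$ and $1-\mu_T$ is the least eigenvalue of the cosine matrix of $T$. That matrix is positive definite only in finite type, and singular positive semidefinite only in affine type.

Let $V_0$ be the real vector space with a basis vector $n_{s,T}$ for each block $T$ and each $s\in T$. Define a symmetric bilinear form $G_0$ by making vectors from different blocks orthogonal and putting
$$G_0(n_{s,T},n_{s,T})=(p_s^T)^2,\qquad G_0(n_{s,T},n_{t,T})=-p^T_sp^T_tc_{st}/\mu_T\quad(s\ne t).$$
This form is positive semidefinite, and the vectors $v_T=\sum_{s\in T}n_{s,T}$ are a basis of its radical. For fixed $s$, let $N_s$ be the cone of nonnegative combinations of the $n_{s,T}$.

Call a symmetric form $G$ on $V_0$ {\it compatible} if it is positive definite on the span of $\bigcup_{s\in R}N_s$ for each $R\in\E$, and
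\begin{equation}\label{compat}
G(n,n')\ge-c_{st}\sqrt{G(n,n)G(n',n')}\qquad(n\in N_s,\ n'\in N_t)
\end{equation}
whenever $2\le m(s,t)<\infty$. The form $G_0$ is compatible. Definiteness holds because $R$ contains no block. The Cauchy--Schwarz inequality gives (\ref{compat}), even with $c_{st}$ replaced by $c_{st}/\min_T\mu_T$.

\begin{lemma}\label{euclid}
There is a compact Euclidean chamber with nerve $\E$ that satisfies the angle condition.
\end{lemma}

\begin{proof}
For each block $T$, the matrix of $G_0$ on the $n_{s,T}$ is the Gram matrix of inward normals to the facets of a Euclidean simplex of dimension $|T|-1$. Let $Y$ be the product of these simplices. Let $Y_s$ be the intersection, over the blocks $T$ containing $s$, of the facets of $Y$ with normals $n_{s,T}$. The nerve consists of the sets containing no block. The projection of $y\in Y$ to the affine span of $Y_s$ is $y-n$ with $n\in N_s$. It lies in $Y$, since distinct normals have nonpositive inner product. So it is $\pi_sy$, and (\ref{compat}) gives the angle condition.
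\end{proof}

A form is {\it Lorentzian} if it is nondegenerate with exactly one negative eigenvalue. We write such a form as $x\cdot y$, put $|n|=\sqrt{n\cdot n}$ when $n\cdot n\ge0$, and take $\Hy^N$ to be one sheet of $\{x:x\cdot x=-1\}$. We will use the following observation twice. If $G_0$ is positive semidefinite, and the restriction of a symmetric form $M$ to the radical $K$ of $G_0$ is Lorentzian, then $G_0+\eta M$ is Lorentzian for small $\eta>0$. Indeed it is positive definite on a fixed complement of $K$, with Schur complement $\eta M|_K+O(\eta^2)$.

\begin{lemma}\label{lorentz}
Suppose $V_0$ is mapped linearly to a Lorentzian space, and the form induced on $V_0$ is compatible. Give $\Hy^N$ the mirrors
$$Y_s=\{x\in\Hy^N:x\cdot n\le0\hbox{ for all }n\in N_s\}.$$
Then the nerve contains $\E$ and the angle condition holds. Moreover $\pi_sx$ is a positive multiple of $x-n$, where $n$ is the point of $N_s$ nearest to the orthogonal projection of $x$ on the span of $N_s$.
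\end{lemma}

\begin{proof}
The orthogonal complement of a positive definite subspace meets $\Hy^N$, so the nerve contains $\E$.

Let $n$ be as stated. Then $(x-n)\cdot n=0$, and $x-n$ has nonpositive product with every vector of $N_s$. Also $n=0$ if and only if $x\in Y_s$. Suppose $x\notin Y_s$. We have $x\cdot n=|n|^2>0$, so the hyperplane $n^\perp$ separates $x$ from $Y_s$. The foot of the perpendicular from $x$ to this hyperplane is a positive multiple of $x-n$. It lies in $Y_s$, and so it is $\pi_sx$.

The tangent vector $u=-n-(x\cdot n)x$ at $x$ points towards $\pi_sx$, and $|u|\ge|n|$. If also $x\notin Y_t$, where $2\le m(s,t)<\infty$, define $n'$ and $u'$ in the same way for $t$. Then
$$u\cdot u'=n\cdot n'+(x\cdot n)(x\cdot n')\ge-c_{st}|n||n'|\ge-c_{st}|u||u'|,$$
which is the angle condition.
\end{proof}

The polytope in the next proof is the intersection of a simplicial cone with its dual. Danciger, Gu\'eritaud and Kassel \cite{DGK} use this device for reflection groups.

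\begin{proposition}\label{compact}
If there is no flat set, then there is a compact convex polytope $P$ in some $\Hy^N$, with faces as mirrors, that has nerve $\E$ and satisfies the angle condition.
\end{proposition}

\begin{proof}
If there is no block, take a point. Otherwise define a symmetric form $M$ on $V_0$ as follows. For each unordered pair of distinct blocks $T,T'$, choose $s\in T$ and $t\in T'$ with $m(s,t)\ne2$, allowing $s=t$. This is possible since $T$ and $T'$ do not commute. Put $M(n_{s,T},n_{t,T'})=-1$. For each block $T$, choose $s\in T$ and put $M(n_{s,T},n_{s,T})=-1/2$. Let all other entries vanish.

On the vectors $v_T$ the matrix of $M$ is $\frac12I-J$, where $J$ has all entries $1$. This matrix is Lorentzian, so $G=G_0+\eta M$ is Lorentzian for small $\eta>0$. Each $v_T$ is timelike for $G$, and the off-diagonal entries of $G$ are nonpositive.

For small $\eta$ the form $G$ is also compatible. Definiteness is an open condition. If $m(s,t)=2$, then $N_s$ and $N_t$ remain orthogonal. If $3\le m(s,t)<\infty$, then $G_0$ satisfies (\ref{compat}) strictly on unit vectors, because every $\mu_T>1$, and so the inequality persists. All these properties survive adding a sufficiently small multiple of the identity matrix to $G$. We may therefore assume that no principal minor of $G$ vanishes.

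List the basis vectors as $n_i$, and let
$$Q=\Big\{x=-\sum x_in_i\ :\ x_i\ge0\hbox{ and }x\cdot n_i\ge0\hbox{ for all }i\Big\}.$$
By Perron--Frobenius, the negative eigenvalue of $G$ has a nonnegative eigenvector $(x_i)$, and this gives a nonzero point of $Q$. For nonzero $x\in Q$ we have $x\cdot x=-\sum x_i(x\cdot n_i)\le0$. Equality would make the principal submatrix on $\{i:x_i>0\}$ singular. So the convex set $Q-\{0\}$ lies in one component of the set of timelike vectors. Choose $\Hy^N$ in that component. Then $P=Q\cap\Hy^N$ is a compact convex polytope. With $Y_s$ as in lemma \ref{lorentz}, the set $P_s=P\cap Y_s$ is the face of $P$ orthogonal to $N_s$.

Let $R\in\E$ and $x\in P$. Let $n$ be the orthogonal projection of $x$ on the span of the $n_{s,T}$ with $s\in R$. A positive definite matrix with nonpositive off-diagonal entries has nonnegative inverse, so $n$ has nonnegative coordinates. Now $x-n$ is orthogonal to these basis vectors, and $(x-n)\cdot n_j\ge x\cdot n_j\ge0$ for the remaining ones. Hence $x-n$ is a nonzero point of $Q$, and its normalization lies in every $P_s$ with $s\in R$.

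So the nerve of $P$ contains $\E$. Taking $R=\{s\}$ shows that the projection of $\Hy^N$ onto $Y_s$ carries $P$ into $P_s$. Thus $P$ inherits the angle condition from lemma \ref{lorentz}. Finally, no block $T$ is in the nerve, since no point of $\Hy^N$ is orthogonal to the timelike vector $v_T$.
\end{proof}

We now allow flat sets. Let $C_1,\ldots,C_r$ be the maximal thick sets. By the definition of thickness, each flat set lies in some $C_i$, each $C_i$ contains a block, no block lies in two of the $C_i$, and $T^\perp\subseteq C_i$ for each block $T\subseteq C_i$.

\begin{proposition}\label{cusped}
Some $\Hy^N$ has convex polyhedral mirrors $Y_s$ with nerve $\E$ that satisfy the angle condition, and for which there are horoballs $O_1,\ldots,O_r$ and a number $\theta\in(0,1)$ with the following properties.
\begin{enumerate}
\item $O_i$ is at distance greater than $1$ from $O_j$ if $j\ne i$, and from $Y_s$ if $s\notin C_i$.
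\item Let $D(x)$ be the distance from $x$ to the complement of $\bigcup O_i$. Then $\{s:h_s(x)\le\theta e^{-D(x)}\}\in\E$ for every $x\in\Hy^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sort the blocks into classes $1,\ldots,k$. For $j\le r$, class $j$ consists of the blocks in $C_j$, and we put $Z_j=C_j$. Each remaining block $T$ forms a class $j>r$ by itself, and we put $Z_j=T^\perp$. Such a block is not flat and commutes with no block.

For $0\le i,j\le k$ define $q_{ij}=-1$ if $i\ne j$, $q_{ii}=0$ if $1\le i\le r$, and $q_{ii}=-1/2$ otherwise. The matrix $(q_{ij})$ is positive definite on the vectors with coordinate sum zero, and $q_{00}<0$, so it is Lorentzian. For a block $T$ of class $i$ and $1\le j\le k$,
\begin{equation}\label{zero}
T\subseteq Z_j\quad\hbox{if and only if}\quad q_{ij}=0.
\end{equation}

Since some $\mu_T$ may equal $1$, inequality (\ref{compat}) is no longer stable under perturbation. We preserve it by perturbing with a form that is entrywise at least the form $A$ given by
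$$A(n_{s,T},n_{s,T'})=p^T_sp^{T'}_s,\qquad A(n_{s,T},n_{t,T'})=-p^T_sp^{T'}_tc_{st}\quad(s\ne t).$$
The number $A(n_{s,T},v_{T'})$ equals $p^T_sp_s^{T'}(1-\mu_{T'})$ if $s\in T'$, and equals $-p^T_s\sum_{t\in T'}c_{st}p_t^{T'}$ otherwise. So it is nonpositive, and it is negative when $T'$ has class $j$ and $s\notin Z_j$.

For $T$ of class $i$ and $s\in T$, put
$$b(s,T;j)=\begin{cases}\varepsilon q_{ij}/|T-Z_j|&\hbox{if }s\notin Z_j,\\ 0&\hbox{if }s\in Z_j.\end{cases}$$
By (\ref{zero}), $\sum_{s\in T}b(s,T;j)=\varepsilon q_{ij}$. Fix $\varepsilon>0$ so small that
$$e(s,T;T'):=b(s,T;j)-A(n_{s,T},v_{T'})\ge0$$
for all $s,T,T'$, where $j$ is the class of $T'$. The sum
$$e(T,T'):=\sum_{s\in T}e(s,T;T')=\varepsilon q_{ij}-A(v_T,v_{T'})$$
is symmetric in $T$ and $T'$. Define
$$M(n_{s,T},n_{t,T'})=A(n_{s,T},n_{t,T'})+\frac{e(s,T;T')\,e(t,T';T)}{e(T,T')},$$
reading the fraction as $0$ when its denominator vanishes. Then $M$ is symmetric, $M\ge A$ entrywise, and
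\begin{equation}\label{rowsum}
M(n_{s,T},v_{T'})=b(s,T;j)\qquad(T'\hbox{ of class }j).
\end{equation}

Adjoin a basis vector $v_0$, with $G_0(v_0,\cdot)=0$, $M(v_0,n_{s,T})=-\varepsilon/|T|$ and $M(v_0,v_0)=-\varepsilon/2$. If $T$ and $T'$ have the same class, then $v_T-v_{T'}$ is in the radical of both forms, by (\ref{rowsum}). Let $V$ be the quotient of $V_0\oplus\R v_0$ by the span of these differences. Let $v_j$ be the common image of the $v_T$ of class $j$. The radical of $G_0$ on $V$ has basis $v_0,\ldots,v_k$, and $M(v_i,v_j)=\varepsilon q_{ij}$. Hence $G=G_0+\eta M$ is Lorentzian on $V$ for small $\eta>0$.

The form induced on $V_0$ is compatible. Definiteness holds for small $\eta$. For $n\in N_s$ write $|n|_0^2=G_0(n,n)$ and $|n|_A^2=A(n,n)$, so that $G(n,n)\ge|n|_0^2+\eta|n|_A^2$. If $n'\in N_t$ and $2\le m(s,t)<\infty$, then $A(n,n')=-c_{st}|n|_A|n'|_A$. Therefore
$$G(n,n')\ge-c_{st}\big(|n|_0|n'|_0+\eta|n|_A|n'|_A\big)\ge-c_{st}\sqrt{G(n,n)G(n',n')}.$$

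The vectors $v_i$ are null for $1\le i\le r$ and timelike otherwise, and distinct ones have negative product. So we can choose the sheet $\Hy^N$ on which $x\cdot v_i>0$ for all $i$. Take the mirrors of lemma \ref{lorentz}. It remains to prove (1) and (2), since (2) shows that the nerve is no larger than $\E$.

For $1\le i\le r$ let $O_i=\{x:x\cdot v_i\le\lambda\}$. These are horoballs, centered at the distinct ideal points represented by the $-v_i$. Suppose $s\notin C_i$, and choose a block $T\subseteq C_i$. Since $s\notin T^\perp$, the set $T\cup\{s\}$ is a block. By (\ref{rowsum}), $(-v_i)\cdot n_{s,T\cup\{s\}}>0$. So the center of $O_i$ is not in the closure of $Y_s$, and (1) holds for small $\lambda>0$.

On $O_i$ we have $D(x)=\log(\lambda/(x\cdot v_i))$. For $i>r$ the function $x\cdot v_i$ has a positive lower bound on $\Hy^N$. So there is $\lambda'>0$ with
$$x\cdot v_i\ge\lambda'e^{-D(x)}\qquad(x\in\Hy^N,\ 1\le i\le k).$$
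On the other hand, $x\cdot n\le|n|\sinh h_s(x)$ for $n\in N_s$. If $T$ is a block of class $i$, this gives $x\cdot v_i\le\sum_{s\in T}|n_{s,T}|\sinh h_s(x)$. For small $\theta$, independent of $x$, these two inequalities prevent $h_s(x)\le\theta e^{-D(x)}$ from holding for all $s\in T$. This proves (2).
\end{proof}

\section{Proof of Main Results}\label{proofs}

We first collect what we need about hyperbolic actions, then prove the results of the introduction and give examples.

An isometry $g$ of a hyperbolic space $X$ is {\it loxodromic} if $\lim d(o,g^no)/n>0$. A group is {\it parabolic} if it has unbounded orbits and no loxodromic element. The following facts are standard; see \cite[\S8]{Gromov} and \cite[\S3]{CCMT}.
\begin{enumerate}
\item[(H1)] A parabolic group fixes exactly one point of $\partial X$.
\item[(H2)] A loxodromic isometry fixes exactly two points of $\partial X$, and its centralizer fixes each of them.
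\item[(H3)] Suppose $H$ fixes $\xi\in\partial X$, and let $z_k\to\xi$. There are a homogeneous quasimorphism $\beta:H\to\R$ and a constant $L_0$ such that, for each $g\in H$ and all large $k$,
$$|d(go,z_k)-d(o,z_k)-\beta(g)|\le L_0.$$
One has $|\beta(g)|=\lim d(o,g^no)/n$. The map $\beta$ is a homomorphism if $H$ is amenable, if $X$ is proper, or if $X$ is CAT$(0)$.
\end{enumerate}
In the CAT$(0)$ case $\beta$ is the usual Busemann character of the completion.

In the next four lemmas $S$ is finite and $W$ acts on a hyperbolic space $X$.

\begin{lemma}\label{elementary}
\begin{enumerate}
\item If $T$ is irreducible of affine type and $|T|\ge3$, then $\gen T$ contains no loxodromic element.
\item Suppose $\gen T$ has unbounded orbits. Then $\gen{T^\perp}$ fixes a point of $\partial X$, and it fixes every point of $\partial X$ that is fixed by $\gen T$.
\end{enumerate}
\end{lemma}

\begin{proof}
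(1) Otherwise the translation subgroup $\Lambda$ of $\gen T$ contains a loxodromic element. By (H2), $\Lambda$ fixes a boundary point. By (H3) there is a nonzero homomorphism $\beta:\Lambda\to\R$ with $|\beta|$ invariant under conjugation by $\gen T$. The kernel of its linear extension to $\Lambda\otimes\R$ is then a hyperplane invariant under the finite Weyl group. But that representation is irreducible, of dimension $|T|-1\ge2$.

(2) Use (H1) if $\gen T$ is parabolic, and (H2) otherwise.
\end{proof}

Say that the action is {\it balanced} if no special subgroup that fixes a point of $\partial X$ contains a loxodromic element. A group generated by involutions has no nonzero homomorphism to $\R$. So by (H3), the action is balanced whenever $X$ is proper or CAT$(0)$.

\begin{lemma}\label{thick}
Let $\E$ be an admissible family that contains the bounded family of $X$. Then each flat set for $\E$ generates a group that fixes a point of $\partial X$. If the action is balanced, each thick set for $\E$ generates a parabolic group.
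\end{lemma}

\begin{proof}
Blocks generate groups with unbounded orbits. For a flat block, use lemma \ref{elementary}(1) and (H1). If $T$ and $T'$ are commuting blocks, then by lemma \ref{elementary}(2) the group $\gen{T'}$ fixes a boundary point, and then $\gen T$ fixes it too.

Now suppose the action is balanced. An unbounded special subgroup is then parabolic as soon as it fixes a boundary point, so flat sets generate parabolic groups. Let $\gen C$ and $\gen{C'}$ be parabolic. If $C\cap C'\notin\E$, then $\gen{C\cap C'}$ is parabolic. By (H1) the three groups have the same fixed point, so $\gen{C\cup C'}$ is parabolic. If $T\subseteq C$ is a block, then $\gen{T^\perp}$ fixes the fixed point of $\gen C$ by lemma \ref{elementary}(2), so $\gen{C\cup T^\perp}$ is parabolic.
\end{proof}

\begin{lemma}\label{log}
Let $\E$ be the bounded family of $X$, let $o\in X$, and suppose $\gen C$ is parabolic. There are a constant $L$ and points $y(t)$, $t\ge0$, with $y(0)=o$ and $d(y(t),y(t'))\le|t-t'|+L$, such that for all $w\in\gen C$:
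\begin{enumerate}
\item $d(o,wo)\le L\log(1+|w|_\E)+L$;
\item $d(y(t),wy(t))\le L$ whenever $t\ge d(o,wo)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_k$ converge to the fixed point of $\gen C$. Then (H3) holds with $\beta=0$. Let $n=|w|_\E\ge1$, and write $w=g_1\cdots g_n$ with $g_j\in\gen{R_j}$ and $R_j\in\E$. By the deletion condition, every word in $S$ for $w$ contains a reduced subword for $w$, and the letters of that subword lie in $C$. So we may assume that each $g_j\in\gen C$.

Put $o_j=g_1\cdots g_jo$. Then $d(o_{j-1},o_j)\le L_1$, where $L_1$ bounds the diameters of the orbits $\gen Ro$ for $R\in\E$. For $z=z_k$ with $k$ large, the Gromov products satisfy $(o_{j-1}|o_j)_z\ge d(o,z)-L_0-L_1/2$. Iterating the four point inequality, with constant $\delta$, gives
$$(o|wo)_z\ge d(o,z)-L_0-L_1/2-\delta\lceil\log_2n\rceil.$$
Also $(o|wo)_z\le d(o,z)+L_0/2-d(o,wo)/2$. This proves (1).

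Let $\gamma_k$ be a unit speed geodesic from $o$ to $z_k$. Fix $t$. For large $k$ the points $\gamma_k(t)$ are within a distance of each other that depends only on $\delta$. Let $y(t)$ be one of them. The bound on $d(y(t),y(t'))$ follows. Since $wz_k$ has the same limit as $z_k$, the point $wy(t)$ is uniformly close, for large $k$, to the point $y'$ at distance $t$ from $wo$ on a geodesic $[wo,z_k]$. Suppose $t\ge d(o,wo)$. In the comparison tripod of the triangle $o,wo,z_k$, both $y'$ and $\gamma_k(t)$ lie on the leg ending at $z_k$. Their distances to $z_k$ differ by at most $L_0$. Thinness of the triangle gives (2).
\end{proof}

\begin{lemma}\label{noflat}
Suppose $X=U(W,Y)$ is CAT$(0)$ and hyperbolic, and $Y$ is compact. Then there is no flat set relative to the nerve $\E$ of $Y$.
\end{lemma}

\begin{proof}
By lemma \ref{basic}, $\E$ is the bounded family. By lemma \ref{thick}, a flat set $C$ would generate a parabolic group. Lemmas \ref{basic}(4) and \ref{log}(1) then give $|w|_\E\le L'\log(1+|w|_\E)+L'$ on $\gen C$, for some $L'$. So $\gen C$ has bounded orbits, a contradiction.
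\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\mathcal F$ consist of the sets $T$ such that $\gen T$ has bounded orbits or fixes a point of $\partial X$. Suppose $T,T'\in\mathcal F$ commute. If both generate bounded groups, so does $T\cup T'$. Otherwise $\gen{T\cup T'}$ fixes a boundary point, by lemma \ref{elementary}(2). Hence $\mathcal F$ is admissible.

By lemma \ref{elementary}(1) and (H1), $\mathcal F$ contains each irreducible affine set with at least three elements. By lemma \ref{elementary}(2), $T\notin\mathcal F$ implies $T^\perp\in\mathcal F$. So there is no flat set relative to $\mathcal F$. Proposition \ref{compact} provides a polytope $P$ with nerve $\mathcal F$. It carries a visual decomposition, which is negatively curved by proposition \ref{glue}. The local groups are generated by members of $\mathcal F$. For $T\in\mathcal F$, the nonempty face $\bigcap_{s\in T}P_s$ has a vertex, and the group of that vertex contains $\gen T$.

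(3) Proposition \ref{compact}, proposition \ref{glue} and lemma \ref{basic}(3) give existence when there is no flat set. Lemma \ref{noflat} gives the converse. Since $d(o,wo)\le L_1|w|_\E$ in $X$, domination follows from lemma \ref{basic}(4).

(2) Clearly (a) implies (b). Suppose an action on a CAT$(-1)$ space $X'$ dominates the action on $X$. It is balanced, and its bounded family is contained in $\E$. By lemma \ref{thick}, a group generated by a thick set has no loxodromic element on $X'$. By domination it has none on $X$. So (b) implies (c).

Assume (c), so that each $\gen{C_i}$ is parabolic on $X$. Let $U$ be the development of the chamber of proposition \ref{cusped}. It is CAT$(-1)$ by proposition \ref{glue}, and its bounded family is $\E$ by lemma \ref{basic}. We show that it dominates $X$.

Apply lemma \ref{log} to each $C_i$, obtaining points $y_i(t)$ and a common constant $L$. Choose $a$ so that
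$$L\log(1+\lceil e^{t+1}\rceil)+L\le a(t+1)\qquad(t\ge0).$$
Define $f:\Hy^N\to X$ by $f(x)=y_i(a(D(x)+1))$ for $x\in O_i$, and $f(x)=o$ outside the horoballs. Since $D$ is $1$-Lipschitz and the horoballs are more than $1$ apart, $d(f(x),f(x'))$ is uniformly bounded for $d(x,x')<1$.

We claim that $d(f(x),wf(x'))$ is uniformly bounded when $d([1,x],[w,x'])<\theta$. By the last remark it is enough to bound $d(f(x),wf(x))$. If $x$ lies in no horoball, then $|w|_\E\le1$ by lemma \ref{basic}(1) and proposition \ref{cusped}(2). As $f(x)=o$, the claim holds.

Suppose $x\in O_i$. Then $w\in\gen{C_i}$, by lemma \ref{basic}(1) and proposition \ref{cusped}(1). Divide the geodesic from $[1,x]$ to $[w,x']$ into $n=\lceil e^{D(x)+1}\rceil$ equal parts, at points $[w_j,x_j]$ with $w_0=1$ and $w_n=w$. We have $D(x_j)\le D(x)+1$, so each part is shorter than every $\theta e^{-D(x_j)}$. As before, $|w_j^{-1}w_{j+1}|_\E\le1$, and hence $|w|_\E\le n$. Lemma \ref{log}(1) gives $d(o,wo)\le a(D(x)+1)$, and then lemma \ref{log}(2) gives $d(f(x),wf(x))\le L$. This proves the claim.

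Now fix $x$, and let $w\in W$ be arbitrary. Divide the geodesic from $[1,x]$ to $[w,x]$ into at most $d([1,x],[w,x])/\theta+1$ parts shorter than $\theta$. Applying the claim to a translate of each part bounds $d(f(x),wf(x))$ by a constant times the number of parts. This is domination, so (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The visual actions in parts 2 and 3 of the theorem depend only on $\E$, and there are finitely many admissible families. If $X$ is proper or CAT$(0)$, the action is balanced, and lemma \ref{thick} gives condition (c).

A group acting acylindrically with unbounded orbits either is virtually cyclic with a loxodromic element, or has loxodromic elements with disjoint fixed sets \cite[Theorem 1.1]{Osin}. If it fixes a boundary point, the first case holds, and (H3) gives a nonzero homomorphism to $\R$. So in an acylindrical action of $W$ no unbounded special subgroup fixes a boundary point. By lemma \ref{thick} there is no flat set, and part 3 applies.
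\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We use Fenchel's inequality: a closed geodesic polygon in a CAT$(0)$ space, with consecutive vertices distinct, has exterior angles summing to at least $2\pi$. To see this, suppose some vertex has two distinct neighbors, and delete it. The sum does not increase, by the triangle inequality for angles and the fact that a triangle has angle sum at most $\pi$. When no such vertex is left, there are at least two vertices, and each has exterior angle $\pi$.

The fixed set $X_s$ is nonempty, closed and convex, and $\pi_sx$ is the midpoint of $[x,sx]$. Let $2\le m=m(s,t)<\infty$ and $x\notin X_s\cup X_t$. The closed polygon $x,sx,stx,stsx,\ldots$ has $2m$ vertices, and each of its angles equals $\angle_x(sx,tx)=\angle_x(\pi_sx,\pi_tx)$. By Fenchel's inequality this angle is at most $\pi-\pi/m$. So proposition \ref{glue} applies.

The map $[w,x]\mapsto wx$ is well defined because $\gen{S(x)}$ fixes $x$, and it is isometric on sheets. The assertion about fixed points is lemma \ref{basic}(2). In the polyhedral case the mirrors are subcomplexes. Finite dihedral groups have fixed points, so we have a visual decomposition. A nonempty intersection of mirrors contains a vertex, which gives the last assertion.
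\end{proof}

\begin{example}
Let the Euclidean triangle group of type $\widetilde A_2$ act on $\Hy^3$, by extending its action on a horosphere. Here $S$ is flat, and condition (c) holds. A visual CAT$(-1)$ action with compact chamber must have $S$ in its nerve, by lemma \ref{noflat}, and so cannot dominate this action. Thus the cusps in part 2 of theorem \ref{main} cannot be avoided, and neither can the boundary points in part 1.
\end{example}

\begin{example}\label{quasiline}
Let $W=W_1\times W_2$, where each factor is a free product of three groups of order two. Each factor has a nonzero homogeneous quasimorphism, and their sum $\phi$ is one on $W$. By \cite[Lemma 4.15]{ABO}, $W$ acts on a graph quasi-isometric to a line so that $g$ is loxodromic exactly when $\phi(g)\ne0$. The generating sets of the factors are commuting blocks, so $S$ is flat and (c) fails. This action is dominated by no action on a CAT$(-1)$ space.
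\end{example}

\section{Technical Results}\label{tech}

Here we prove proposition \ref{glue}. The set $S$ is arbitrary, and $Y$ is a CAT$(\kappa)$ chamber satisfying the angle condition. We assemble the development by repeated use of Reshetnyak's gluing theorem. Copies of a space are glued along convex walls in a similar way by Burago, Ferleger and Kononenko \cite{BFK}. Curvature bounds for branched covers and reflection orbifolds are studied through links by Charney and Davis \cite{CD}.

We begin with three facts about complete CAT$(0)$ spaces. First, suppose $F$ is the sum of a continuous convex function and an average of squared distance functions. Then $F$ has a minimum point $b$, and the CAT$(0)$ inequality gives
\begin{equation}\label{strong}
F(a)\ge F(b)+d(a,b)^2\qquad\hbox{for all }a.
\end{equation}
Second, if $z\notin Y_t$ and $y\ne z$, then
\begin{equation}\label{subgrad}
h_t(y)\ge h_t(z)-d(z,y)\cos\angle_z(\pi_tz,y).
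\end{equation}
Indeed, let $z_r$ be the point of $[z,y]$ at distance $r$ from $z$. The law of cosines inequality gives $h_t(z_r)\ge h_t(z)-r\cos\angle_z(\pi_tz_r,y)$. Now let $r\to0$ and use the convexity of $h_t$. The third fact is the following.

\begin{lemma}\label{slope}
Let $y_1,\ldots,y_n\ne z$ and $a_1,\ldots,a_n,\sigma\ge0$. If $\sum_ia_i\cos\angle_z(y_i,y)\le\sigma$ for all $y\ne z$, then $\sum_{i,j}a_ia_j\cos\angle_z(y_i,y_j)\le\sigma^2$.
\end{lemma}

\begin{proof}
We may assume $\sum a_i=1$. The completed tangent cone at $z$ is CAT$(0)$ \cite[II.3.19]{BH}. In it write $(u,v)=|u||v|\cos\angle(u,v)$, and let $e_i$ be the unit vector towards $y_i$. Put $\ell(u)=\sum a_i(e_i,u)$, so that $\ell(u)\le\sigma|u|$. Let $b$ minimize
$$\sum a_id(u,e_i)^2=|u|^2-2\ell(u)+1.$$
Minimality along the ray through $b$ gives $\ell(b)=|b|^2$, so $|b|\le\sigma$. Inequality (\ref{strong}) now reads $\ell(u)\le(u,b)$. Hence $\sum a_j\ell(e_j)\le\ell(b)\le\sigma^2$.
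\end{proof}

From now on $\ell$ denotes word length in $S$. We use the geometric representation of $W$, with simple roots $\alpha_s$ and invariant form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. The $\alpha_t$-coordinate of a vector $\gamma$ is written $\gamma_t$.

We recall some standard facts \cite{AB}. The root $w\alpha_s$ is positive exactly when $\ell(ws)>\ell(w)$. A root $\alpha$ defines the {\it half-space} $W(\alpha)=\{w:w^{-1}\alpha>0\}$. The only half-space that contains $w$ and not $ws$ is $W(w\alpha_s)$. Call a nonempty subset of $W$ {\it convex} if it is an intersection of half-spaces. A convex set contains all geodesics of the Cayley graph between its elements, and every finite set lies in a finite convex set.

For a finite convex set $K$, let $U_K$ be the union of the sheets $wY$ with $w\in K$. Let $d_K$ be the distance on $U_K$ defined by chains that use only these sheets. For a vector $\gamma$ define
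$$H_\gamma[w,y]=\sum_t(w^{-1}\gamma)_t\,h_t(y).$$
This is well defined on $U$, since $s$ changes only the $\alpha_s$-coordinate of a vector. It is linear in $\gamma$. For a root $\alpha$, the function $H_\alpha$ is nonnegative on the sheets indexed by $W(\alpha)$ and nonpositive on the others.

\begin{lemma}\label{estimate}
Let $K$ be finite and convex with $1\in K$. Let $u\in S$, $T\subseteq S-\{u\}$ and $\tau>0$. Suppose $y_0\in Y$ satisfies $h_t(y_0)\le\lambda_t:=-\tau B(\alpha_u,\alpha_t)$ for all $t\in T$. Then for all $v\in K\cap\gen T$ and $y\in Y$,
$$d_K([1,y_0],[v,y])^2\le d(y_0,y)^2+2\tau\big(H_{\alpha_u}[v,y]-h_u(y)\big).$$
\end{lemma}

\begin{proof}
The vector $\nu=\tau(v^{-1}\alpha_u-\alpha_u)$ is nonnegative and is supported in $T$. The right side of the inequality is $g(y)^2$, where
$$g(y)=\Big(d(y_0,y)^2+2\sum\nu_th_t(y)\Big)^{1/2}.$$
We induct on $\ell(v)$, the case $v=1$ being clear. Let $J=\{t:\ell(vt)<\ell(v)\}\subseteq T$. For $t\in J$ we have $vt\in K$, and $[v,y]=[vt,y]$ when $y\in Y_t$. So the inequality holds for $y\in\bigcup_{t\in J}Y_t$.

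{\it Step 1: an algebraic inequality.} For $t\in T$ put
$$b_t=B(\nu,\alpha_t)=\tau B(\alpha_u,v\alpha_t)+\lambda_t.$$
The root $v\alpha_t$ is supported in $T$, and is negative exactly when $t\in J$. Hence $b_t\le\lambda_t$ for $t\notin J$, and $\lambda_t\le b_t\le\nu_t$ for $t\in J$. Since $v^{-1}\alpha_u$ and $\alpha_u$ have the same norm, $\sum\nu_tb_t=B(\nu,\nu)=2\sum\nu_t\lambda_t$.

Let $r_t\in[0,1]$, with $r_t=1$ for $t\in J$, and put $\omega=\sum r_t\nu_t\alpha_t$. The off-diagonal entries of $B$ are nonpositive and $r_sr_t\le(r_s^2+r_t^2)/2$, so $B(\omega,\omega)\ge\sum r_t^2\nu_tb_t$. Subtracting $\sum\nu_t(b_t-2\lambda_t)=0$, we obtain
\begin{equation}\label{alg}
B(\omega,\omega)-2\sum\omega_t\lambda_t\ \ge\ \sum\nu_t(1-r_t)\big(2\lambda_t-(1+r_t)b_t\big)\ \ge\ 0.
\end{equation}

{\it Step 2: descent to a mirror.} Fix $y\in Y$, $\varepsilon>0$ and $c\in(0,1)$. Put $\varphi(h)=\int_0^h\min(1,x/\varepsilon)\,dx$, so that $h-\varepsilon/2\le\varphi(h)\le h\varphi'(h)\le h$. Define $g_\varepsilon$ like $g$, with $\varphi(h_t)$ in place of $h_t$. Ekeland's variational principle \cite{Ekeland}, applied to the continuous nonnegative function $g_\varepsilon$ on the complete space $Y$, gives a point $z$ with
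$$g_\varepsilon(z)+c\,d(z,y)\le g_\varepsilon(y),\qquad g_\varepsilon(z')\ge g_\varepsilon(z)-c\,d(z,z')\quad(z'\in Y).$$
We claim that $h_t(z)<\varepsilon$ for some $t\in J$.

If $g_\varepsilon(z)=0$, then $z=y_0$ and $\nu_th_t(y_0)=0$ for all $t$. For $t\in J$ we also have $h_t(y_0)\le\lambda_t\le\nu_t$, so $h_t(z)=0$.

Suppose then that $g_\varepsilon(z)>0$ and the claim fails. Put $r_t=\varphi'(h_t(z))$, so that (\ref{alg}) applies. We have $h_t\le d(\cdot,\pi_tz)$, with equality at $z$. The first variation formula \cite[II.3.6]{BH} for $g_\varepsilon^2/2$ along $[z,z']$ therefore gives
$$d(z,y_0)\cos\angle_z(y_0,z')+\sum\omega_t\cos\angle_z(\pi_tz,z')\le c\,g_\varepsilon(z)\qquad(z'\ne z),$$
where terms with coefficient zero are omitted. Apply lemma \ref{slope}. The angle condition gives $\cos\angle_z(\pi_sz,\pi_tz)\ge B(\alpha_s,\alpha_t)$. Inequality (\ref{subgrad}) gives $d(z,y_0)\cos\angle_z(y_0,\pi_tz)\ge h_t(z)-\lambda_t$, and this also holds, with left side $0$, when $z=y_0$. Hence
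\begin{align*}
c^2g_\varepsilon(z)^2&\ge d(z,y_0)^2+2\sum\omega_t(h_t(z)-\lambda_t)+B(\omega,\omega)\\
&\ge d(z,y_0)^2+2\sum\omega_th_t(z)\ \ge\ g_\varepsilon(z)^2.
\end{align*}
This contradicts $c<1$ and proves the claim.

{\it Step 3.} Take $t$ as in the claim and put $z'=\pi_tz$. Then $d(z,z')<\varepsilon$, so $g(z')\le g_\varepsilon(z)+\varepsilon'$, where $\varepsilon'=\varepsilon+(3\varepsilon\sum\nu_s)^{1/2}$. The lemma holds at $z'$, and therefore
$$d_K([1,y_0],[v,y])\le g(z')+d(z',y)\le g_\varepsilon(z)+d(z,y)+\varepsilon+\varepsilon'\le g(y)/c+\varepsilon+\varepsilon'.$$
Let $\varepsilon\to0$ and $c\to1$.
\end{proof}

The next proof is a form of the numbers game \cite[\S4.3]{BB}.

\begin{lemma}\label{farkas}
If $F$ is a finite nonempty subset of $W(\alpha)$, then $\alpha$ is a nonnegative combination of roots $w\alpha_s$ with $w\in F$ and $ws\notin F$.
\end{lemma}

\begin{proof}
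Passing to a special subgroup that contains $F$ and whose roots include $\alpha$, we may assume $S$ is finite. By Farkas' lemma, it suffices to show that a linear functional $\phi$ that is nonnegative on the listed roots is nonnegative on $\alpha$.

Start at any $w\in F$, and replace $w$ by $ws$ as long as $\phi(w\alpha_s)<0$ for some $s$. We remain in $F$. Each step leaves a half-space $W(\gamma)$ with $\phi(\gamma)<0$, and no step enters such a half-space. So no element is visited twice. We stop at some $w\in F$ with $\phi(w\alpha_s)\ge0$ for all $s$. Since $w^{-1}\alpha$ is positive, $\phi(\alpha)\ge0$.
\end{proof}

\begin{lemma}\label{convex}
Suppose $K\subseteq W(\alpha)$ is finite and convex, and $(U_K,d_K)$ is CAT$(0)$. Then $H_\alpha$ is continuous and convex on $U_K$.
\end{lemma}

\begin{proof}
The finitely many sheets of $U_K$ are complete, hence closed, so $H_\alpha$ is continuous. Fix $p\in U_K$ and let $F=\{w\in K:p\in wY\}$. The sheets indexed by $F$ cover a neighborhood of $p$. So it suffices to prove
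\begin{equation}\label{mid}
2H_\gamma(p)\le H_\gamma(q_1)+H_\gamma(q_2)
\end{equation}
for $\gamma=\alpha$, whenever $q_1,q_2$ lie in these sheets and have midpoint $p$. By lemma \ref{farkas} and linearity, we may instead take $\gamma=w\alpha_u$ with $w\in F$ and $wu\notin F$. After translating, $w=1$. Write $p=[1,x]$ and $T=S(x)$, so that $F=K\cap\gen T$.

If $u\in T$, then $u\notin K$, so $K\subseteq W(\alpha_u)$ by convexity. Thus $H_{\alpha_u}\ge0$ on $U_K$, while $H_{\alpha_u}(p)=h_u(x)=0$. So (\ref{mid}) holds.

If $u\notin T$, choose $0<\tau<h_u(x)$, and let $y_0$ be the point of $[x,\pi_ux]$ at distance $\tau$ from $x$. Let $t\in T$ with $y_0\notin Y_t$. The directions from $y_0$ to $x$ and to $\pi_uy_0$ make angle $\pi$. So the angle condition gives $\angle_{y_0}(\pi_ty_0,x)\ge\pi/m(u,t)$. Since $h_t(x)=0$, (\ref{subgrad}) yields $h_t(y_0)\le\tau\cos(\pi/m(u,t))$. Hence lemma \ref{estimate} applies.

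Since $h_u$ is $1$-Lipschitz, the function $2\tau h_u+d(x,\cdot)^2$ is at least $2\tau h_u(x)-\tau^2$, and it takes this value at $y_0$. By (\ref{strong}),
$$2\tau h_u(y)+d(x,y)^2\ge2\tau h_u(x)-\tau^2+d(y_0,y)^2.$$
Put $p_0=[1,y_0]$. Taking $y=\rho q_i$ and using lemma \ref{estimate}, we get
$$2\tau H_{\alpha_u}(q_i)+d_K(p,q_i)^2\ge2\tau H_{\alpha_u}(p)-\tau^2+d_K(p_0,q_i)^2\qquad(i=1,2).$$
The CAT$(0)$ inequality in $U_K$ gives $\sum_id_K(p_0,q_i)^2\ge2\tau^2+\sum_id_K(p,q_i)^2$. Adding these three inequalities proves (\ref{mid}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
We show by induction on $|K|$ that $(U_K,d_K)$ is a complete CAT$(\kappa)$ space for each finite convex $K$. This is clear for $|K|=1$. Otherwise let $\alpha$ be any root for which both sets $K^\pm=K\cap W(\pm\alpha)$ are nonempty. Put $Z=U_{K^+}\cap U_{K^-}$. This is nonempty, since some edge of the Cayley graph joins $K^+$ to $K^-$.

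We claim that $Z$ is the zero set of $H_\alpha$ in $U_{K^+}$. It is contained in the zero set, by the signs of $H_\alpha$. Conversely, suppose $w\in K^+$ and $H_\alpha[w,x]=0$. Then $w^{-1}\alpha$ is supported in $T=S(x)$. Take $v\in K^-$, and write $w^{-1}v=ab$ with $a\in\gen T$ and $b$ shortest in $\gen Tb$. Then $wa$ lies on a geodesic from $w$ to $v$, so $wa\in K$. The element $b^{-1}$ carries positive roots supported in $T$ to positive roots. As $b^{-1}a^{-1}w^{-1}\alpha=v^{-1}\alpha$ is negative, so is $a^{-1}w^{-1}\alpha$. Thus $wa\in K^-$, and $[w,x]=[wa,x]\in Z$.

By lemma \ref{convex}, $Z$ is closed and convex in $U_{K^+}$, and by symmetry also in $U_{K^-}$. The two metrics agree on $Z$. Indeed, $Z$ is the union of the finitely many sets $wY\cap vY$ with $w\in K^+$ and $v\in K^-$. Each of these is an intersection of mirrors of either sheet, and so is closed and convex. A geodesic in $Z$ for one metric therefore gives a chain of the same length for the other.

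It follows that $(U_K,d_K)$ is obtained by gluing $U_{K^+}$ and $U_{K^-}$ along isometric complete convex subspaces. By Reshetnyak's theorem \cite[II.11.1]{BH} it is CAT$(\kappa)$. It is complete, and it contains both pieces isometrically. This finishes the induction.

If $K\subsetneq K'$ are finite and convex, some half-space contains $K$ and not $K'$. Repeating the last conclusion shows that $U_K$ embeds isometrically in $U_{K'}$. Every chain in $U$ is a chain in some $U_{K'}$, so $U_K$ embeds isometrically in $U$. Thus $U$ is a directed union of isometrically embedded CAT$(\kappa)$ spaces, and is CAT$(\kappa)$.
\end{proof}

\section{An Application to Coned-off Cayley Graphs}\label{final}

Caprace \cite{Caprace} determined the families of special subgroups relative to which $W$ is hyperbolic in the strong sense. The next theorem does the same for weak relative hyperbolicity, and provides a CAT$(-1)$ model. The case of the empty family is Moussong's theorem \cite{Moussong}.

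\begin{theorem}\label{weak}
Let $S$ be finite, let $\mathcal P$ be any family of subsets of $S$, and let $\Gamma_{\mathcal P}$ be the Cayley graph of $W$ for the generating set $S\cup\bigcup_{T\in\mathcal P}\gen T$. The following are equivalent.
\begin{enumerate}
\item $\Gamma_{\mathcal P}$ is hyperbolic.
\item Each irreducible affine subset of $S$ with at least three elements lies in a member of $\mathcal P$, and so does at least one of any two commuting irreducible subsets that generate infinite groups.
\item $\Gamma_{\mathcal P}$ is quasi-isometric, by an orbit map, to the development of a negatively curved visual decomposition of $W$ over a compact convex hyperbolic polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\E$ consist of the sets each of whose irreducible components generates a finite group or lies in a member of $\mathcal P$. This family is admissible and contains $\mathcal P$. Each $\gen R$ with $R\in\E$ is bounded in $\Gamma_{\mathcal P}$, so the word metric of $\Gamma_{\mathcal P}$ is bi-Lipschitz equivalent to that given by $|\cdot|_\E$. Condition (2) says that there is no flat set relative to $\E$.

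Thus (2) implies (3), by propositions \ref{compact} and \ref{glue} and lemma \ref{basic}(4). Since hyperbolicity is a quasi-isometry invariant of geodesic spaces, (3) implies (1). Finally assume (1), and let $Y$ be the Euclidean chamber of lemma \ref{euclid}. Its development is CAT$(0)$ and quasi-isometric to $\Gamma_{\mathcal P}$, hence hyperbolic. Lemma \ref{noflat} gives (2).
\end{proof}

\end{document}
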